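\documentclass[leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}{Claim}[Theorem]
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\ov}{\overline}
\newcommand{\avol}{\widehat{\operatorname{vol}}}
\newcommand{\dvol}{\partial\widehat{\operatorname{vol}}}
\newcommand{\ah}{\hat{h}^0}
\newcommand{\aH}{\hat{H}^0}
\newcommand{\achi}{\hat{\chi}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
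\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\zeros}{\operatorname{div}}
\newcommand{\LL}{\overline{\pmb{L}}}

\begin{document}

\title{The second term in the asymptotics of small sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moriwaki extended the arithmetic volume to real classes and showed that it gives the leading term in the growth of the number of small sections. We determine the next term. On an arithmetic variety of dimension $d$ it has order $m^{d-1}\log m$, and its coefficient is a universal multiple of a derivative of the volume. No positivity is assumed. The metric need only be $C^{1,1}$, and no weaker H\"older condition suffices. For arbitrary continuous metrics we give a uniform two-sided error estimate in terms of the modulus of continuity.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
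\tableofcontents

\section*{Introduction}

Fix a projective arithmetic variety $X$ of dimension $d\geq 2$. If $\ov L$ is a continuous hermitian invertible sheaf on $X$, we write $\ah(\ov L)$ for the logarithm of the number of its global sections of supremum norm at most $1$. The arithmetic volume
\[
\avol(\ov L)=\lim_{m\to\infty}\frac{\ah(m\ov L)}{m^d/d!}
\]
was introduced by Moriwaki \cite{Mo1}, and the existence of the limit is due to Chen \cite{Ch1}. The main theorem of \cite{Mo2} extends $\avol$ continuously to real classes
\[
\ov A=a_1\ov L_1+\cdots+a_r\ov L_r+\ov\OO(f)\qquad(a_1,\dots,a_r\in\RR),
\]
where $\ov\OO(f)=(\OO_X,e^{-f}|\cdot|)$. It also shows that $\ah(\ov A_m)=\avol(\ov A)m^d/d!+o(m^d)$ for integral classes $\ov A_m$ such that $\ov A_m/m$ tends to $\ov A$. Our aim is to find the term hidden in $o(m^d)$. We put
\[
\dvol(\ov A)=\lim_{t\downarrow 0}\frac{\avol(\ov A)-\avol(\ov A-\ov\OO(t))}{t}.
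\]
This limit exists, and it is positive exactly when $\avol(\ov A)>0$ (cf. Lemma~\ref{lem:derivative}).

\begin{Main}\label{thm:A}
Let $\ov L_1,\dots,\ov L_r$ be $C^\infty$-hermitian invertible sheaves on $X$, let $a_1,\dots,a_r$ be real numbers, and let $f$ be a conjugation invariant function of class $C^{1,1}$ on $X(\CC)$. With $\ov A$ as above, we have
\begin{multline*}
\ah\bigl([ma_1]\ov L_1+\cdots+[ma_r]\ov L_r+\ov\OO(mf)\bigr)\\
=\frac{\avol(\ov A)}{d!}\,m^d-\frac{d-1}{4}\cdot\frac{\dvol(\ov A)}{d!}\,m^{d-1}\log m+o(m^{d-1}\log m).
\end{multline*}
\end{Main}

Theorem~\ref{thm:sequence} treats general approximating sequences $\ov A_m$ and less regular metrics. Our second result is uniform in the invertible sheaf and covers all continuous metrics. Let $\osc_\rho(f)$ be the supremum of $|f(x)-f(y)|$ over all $x,y$ at distance at most $\rho$.

\begin{Main}\label{thm:B}
For $C^\infty$-hermitian invertible sheaves $\ov L_1,\dots,\ov L_r$ on $X$, there is a constant $C$ with the following property. Let $m\geq2$ and $a_1,\dots,a_r$ be integers with $\sum|a_i|\leq m$, and let $f$ be a conjugation invariant continuous function with $\|f\|_{\sup}\leq m$. Then $\ov A=\sum a_i\ov L_i+\ov\OO(f)$ satisfies
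\[
-Cm^{d-1}\leq\frac{\avol(\ov A)}{d!}-\ah(\ov A)\leq Cm^{d-1}\bigl(\log(1/\rho)+\osc_\rho(f)\bigr)
\]
for every $\rho$ with $0<\rho\leq1/m$.
\end{Main}

For H\"older continuous metrics one takes $\rho$ to be a negative power of $m$, and the error is $O(m^{d-1}\log m)$. By Theorem~\ref{thm:A}, this order is attained by every big $C^\infty$-hermitian invertible sheaf. Regularity is really needed in both theorems. Theorem~\ref{thm:A} fails for metrics of class $C^{1,\beta}$ for every $\beta<1$ (Example~\ref{ex:cantor}), and for continuous metrics the convergence in \cite{Mo2} can be arbitrarily slow (Example~\ref{ex:slow}). We do not know whether the remainder in Theorem~\ref{thm:A} is $O(m^{d-1})$.

Let us compare these statements with earlier work. For an ample sheaf with a smooth positive metric, the logarithmic term of the $L^2$-covolume is known from Gillet--Soul\'e \cite{GS2} and Bismut--Vasserot \cite{BV}; see K\"ohler \cite{Ko} for the further terms. This case is an input of our proof. Without ampleness, Yuan--Zhang \cite{YZ1,YZ2} and Chen \cite{Ch4} proved effective upper bounds, which give
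\[
\ah(m\ov L)\leq\avol(\ov L)m^d/d!+O(m^{d-1}\log m)
\]
for big $\ov L$. Up to normalization, $\dvol$ is the volume derivative that appears in \cite{YZ2}. The first inequality of Theorem~\ref{thm:B} removes the logarithm from this bound, although our constant is not explicit. In the opposite direction we know of no earlier estimate better than $o(m^d)$ for a general big $\ov L$. In the purely archimedean problem, rates of convergence in the theorem of Berman--Boucksom \cite{BBo} were obtained by Dinh--Ma--Nguy\^en \cite{DMN}, and Wu \cite{Wu} reached the relative error $O(\log m/m)$ on Riemann surfaces.

The proofs study the \emph{defect}
\[
\delta(\ov L)=\avol(\ov L)/d!-\ah(\ov L).
\]
The key observation is that prescribing orders of vanishing along finitely many fixed prime divisors raises the defect by at most $O(m^{d-1})$, however large the orders are. This lets us compare $\delta(m\ov L)$ with the defects of ample sheaves lying below and above the small sections of $m\ov L$. To first order, the defect of an ample sheaf with a smooth metric depends only on its degree on the generic fibre. We can make the two degrees nearly equal, and Theorem~\ref{thm:A} follows.

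Section~1 contains the estimate for base conditions. Section~2 treats ample sheaves with arbitrary metrics, and Section~3 deduces a lower bound for $\ah$. In Section~4 we relate $\dvol$ to ample sheaves on the generic fibre. The theorems are proved in Section~5, and the two examples are given in Section~6.

\subsection*{Conventions and terminology}
Throughout, $n=d-1$ and $Y=X(\CC)$. Dimensions and intersection numbers on $X_\QQ$ are taken over $\QQ$.

\smallskip\noindent\textbf{1.}
An arithmetic variety is integral and flat over $\ZZ$. The space of real continuous functions on $Y$ invariant under conjugation is $C^0(X)$, and $\ov L(f)=\ov L+\ov\OO(f)$. The set of \emph{small} sections, those with $\|s\|_{\sup}\leq 1$, is $\aH(\ov L)$. We write $\ov L\leq\ov M$ if $\ov M-\ov L$ has a non-zero small section. A class is \emph{big} if its volume is positive. We abbreviate $\sum a_i\ov L_i$ to $\pmb a\cdot\LL$ and $\sum|a_i|$ to $|\pmb a|_1$.

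\smallskip\noindent\textbf{2.}
Distances and regularity are measured after pulling back to a fixed normal and generically smooth birational model of $X$, whose complex points carry a fixed conjugation invariant K\"ahler metric. We put $\Hol^\alpha=C^{0,\alpha}$ for $0<\alpha\leq1$ and $\Hol^\alpha=C^{1,\alpha-1}$ for $1<\alpha\leq2$.

\smallskip\noindent\textbf{3.}
Let $(V,\|\cdot\|)$ be a normed lattice of rank $N$ with successive minima $\lambda_1,\dots,\lambda_N$. By \cite[Proposition~2.1]{YZ1} and \cite{GS1},
\begin{gather}
\ah(V,e^{-t}\|\cdot\|)\leq\ah(V,\|\cdot\|)+N(t+\log3)\qquad(t\geq0),\label{eq:scale}\\
\ah(V,\|\cdot\|)=\sum\nolimits_i\max\{-\log\lambda_i,0\}+O(N\log(N+1)).\label{eq:minima}
\end{gather}
The logarithm of the volume of the unit ball divided by the covolume of $V$ is denoted by $\achi(V,\|\cdot\|)$. For $V=H^0(X,L)$ we write $\achi_{\sup}(\ov L)$ and $\achi_{L^2}(\ov L)$.

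\smallskip\noindent\textbf{4.}
On a generically smooth $X$, we call $\ov B$ \emph{ample} if $B$ is ample, its metric is $C^\infty$ with positive curvature, and $H^0(X,mB)$ is generated by sections of norm $<1$ for $m\gg0$. By multiplying such sections, one finds $c>0$ such that $H^0(X,mB)$ is generated by sections of norm $\leq e^{-cm}$ for $m\gg0$.

\smallskip\noindent\textbf{5.}
We use the following known properties of the volume.
\begin{enumerate}
\item[(V1)] \cite[Theorem~4.4 and Proposition~4.6]{Mo2} On real classes, $\avol$ is homogeneous of degree $d$, birationally invariant and monotone. The number $\avol(\pmb a\cdot\LL+\ov\OO(f))$ is continuous in $(\pmb a,f)\in\RR^r\times C^0(X)$, and
$|\avol(\ov A(f))-\avol(\ov A)|\leq d\|f\|_{\sup}\vol(A_\QQ)$.
\item[(V2)] (Fujita approximation \cite{Ch2,Yu2}) Let $\ov L$ be big and $\eta>0$. There are a birational morphism $\pi:X'\to X$ with $X'$ normal and generically smooth, an integer $k>0$, and an ample $\ov B\leq k\pi^*\ov L$ with $k^{-d}\avol(\ov B)>\avol(\ov L)-\eta$.
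\item[(V3)] \cite{Mo1,Yu1,Yu2} If $\ov B$ and $\ov H$ are nef, for instance pull-backs of ample sheaves, then $\avol(\ov B)=(\ov B^d)$ and $\avol(\ov B-\ov H)\geq(\ov B^d)-d(\ov B^{n}\cdot\ov H)$. The function $\avol^{1/d}$ is concave on big classes.
\end{enumerate}
Where (V2) and the concavity are stated for smooth metrics and rational classes, they extend by (V1).

\smallskip\noindent\textbf{6.}
Let $X$ be generically smooth, let $\ov L_1,\dots,\ov L_r$ be $C^\infty$, and let $U\subset Y$ be an open set meeting every component of $Y$. There is a constant $C$ such that
\begin{equation}\label{eq:doubling}
\|s\|_{\sup}\leq e^{C|\pmb a|_1}\sup\nolimits_U|s|\qquad(\pmb a\in\ZZ^r,\ s\in H^0(Y,\pmb a\cdot\pmb L)).
\end{equation}
This is the usual compactness of normalized quasi-plurisubharmonic functions, applied to $|\pmb a|_1^{-1}\log|s|$.

\section{The defect under base conditions}

In this section $X$ is normal. Let $\ov M$ be a continuous hermitian invertible sheaf and $D$ an effective Weil divisor. Let $\aH(\ov M;D)$ consist of $0$ and the small sections $s$ with $\zeros(s)\geq D$. We put $\ah(\ov M;D)=\log\#\aH(\ov M;D)$ and
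\[
\delta(\ov M;D)=\limsup_{l\to\infty}\frac{\ah(l\ov M;lD)}{l^d}-\ah(\ov M;D).
\]
Thus $\delta(\ov M;0)=\delta(\ov M)$. We call the pair $(\ov M;D)$ \emph{large} if there are a big $\ov A$ and a non-zero rational section $\sigma$ of $M-A$ with $\sigma^l\aH(l\ov A)\subset\aH(l\ov M;lD)$ for all $l\geq1$. A large pair has the following property.
\begin{enumerate}
\item[$(*)$] For rational functions $u_1,\dots,u_e$ on $X$, there are $l_0\geq1$ and $w\neq0$ such that $w,u_1w,\dots,u_ew\in\aH(l_0\ov M;l_0D)$.
\end{enumerate}
Indeed, some $\ov H$ has small sections $w,u_1w,\dots,u_ew$ with $w\neq0$. By (V1), $l\ov A-\ov H$ is big for $l\gg0$, so some multiple of $\ov A$ is $\geq\ov H$.

\begin{Proposition}\label{prop:base}
Fix a continuous hermitian invertible sheaf $\ov H$ and a finite set $\Sigma$ of prime divisors on $X$. There is a constant $C$ such that \textup{(1)} and \textup{(2)} hold whenever $m\geq1$ and $\ov M\leq m\ov H$.
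\begin{enumerate}
\item[(1)] $\delta(\ov M)\geq-Cm^n$.
\item[(2)] If $D$ is supported on $\Sigma$ and $(\ov M;D)$ is large, then $\delta(\ov M;D)\leq\delta(\ov M)+Cm^n$.
\end{enumerate}
Next let $B$ be an invertible sheaf and $p$ a prime over which $X$ is smooth. There is a constant $C'$ depending only on $X$, $B$ and $p$ for which the following holds.
\begin{enumerate}
\item[(3)] If $\ov M$ is big with $M=mB$, and $m,k$ are positive integers, then
\[
\delta(\ov M)\leq\delta(\ov M(k\log p))+C'(m^n+km^{n-1}).
\]
\end{enumerate}
\end{Proposition}

We count small sections by means of a valuation with finite residue field, as Yuan does in \cite{Yu2,Yu3}. The flag begins with the divisor along which vanishing is imposed, as in the study of slices of Okounkov bodies in \cite{LM}. In place of convex bodies we use the next lemma, which is an application of the classical method of compressions (cf. \cite{BL}).

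\begin{Lemma}\label{lem:sumset}
Let $\Gamma\subset\prod_{i=1}^d\{0,\dots,b_i-1\}$ and $b=\sum_i\prod_{j\neq i}b_j$. The $l$-fold sum $l\Gamma=\Gamma+\cdots+\Gamma$ has at least $l^d(\#\Gamma-b)$ elements.
\end{Lemma}

\begin{proof}
For a finite set $S\subset\ZZ_{\geq0}^d$, define $c_i(S)$ by replacing the intersection of $S$ with each line parallel to the $i$-th axis by the initial segment of the same cardinality. Non-empty finite subsets of $\ZZ$ satisfy $\#(S+S')\geq\#S+\#S'-1$. Hence $c_i(S)+c_i(S')\subset c_i(S+S')$ in $\ZZ^d$, and replacing $\Gamma$ by $c_i(\Gamma)$ does not increase $\#(l\Gamma)$.

A compression that changes $\Gamma$ lowers the sum of all coordinates of its points. We may therefore assume that $c_i(\Gamma)=\Gamma$ for all $i$. Then $\Gamma$ contains all lattice points of $\prod[0,\gamma_i]$ for each $\gamma\in\Gamma$, so $l\Gamma$ contains all lattice points of $\prod[0,l\gamma_i]$. At least $\#\Gamma-b$ points $\gamma\in\Gamma$ have no zero coordinate. For these points the boxes $\prod(l\gamma_i-l,l\gamma_i]$ are disjoint, and each contains $l^d$ points of $l\Gamma$.
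\end{proof}

Let $Z$ be a prime divisor on $X$. Choose a closed point $x\in Z$ at which $X$ and $Z$ are regular, and regular parameters $z_1,\dots,z_d$ at $x$ such that $z_1$ defines $Z$. Successive orders of vanishing along $z_1,\dots,z_d$ define a valuation $\nu=(\nu_1,\dots,\nu_d)$ with values in the lexicographically ordered group $\ZZ^d$. We have $\nu_1=\ord_Z$, and the residue field of $\nu$ is the residue field $\FF_q$ of $x$. A non-zero global section $s$ of an invertible sheaf has a value $\nu(s)\in\ZZ_{\geq0}^d$.

\begin{Lemma}\label{lem:box}
Given $\ov H$ and $\nu$, there is a constant $C$ such that $\nu_i(s)\leq Cm$ for all $i$, whenever $\ov M\leq m\ov H$ and $0\neq s\in\aH(\ov M)$.
\end{Lemma}

\begin{proof}
Multiplication by a global section does not decrease $\nu_i$. So we may assume that $\ov M=m\ov H$, and that $\ov H$ has small sections whose values are $0$ and the $d$ unit vectors. Every point of $Q=\{0,\dots,lm\}^d$ is then the value of a small section of $dlm\ov H$. Hence every point of $\bigcup_{c=0}^{l-1}(c\nu(s)+Q)$ is the value of a small section of $(d+1)lm\ov H$. If $lm\geq\nu_i(s)$, this union has at least $l\nu_i(s)(lm)^{d-1}$ points.

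Choose one section for each point. The sums of subsets of these sections are distinct and have norm $O(l^d)$. Using \eqref{eq:scale} and letting $l\to\infty$, we get
\[
\nu_i(s)m^{d-1}\log2\leq((d+1)m)^d\,\avol(\ov H)/d!.\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:onestep}
Suppose that $Z$ is not a component of $D$, that $D'=D+kZ$, and that $(\ov M;D')$ is large. If
\[
\Gamma=\{\nu(s)\mid0\neq s\in\aH(\ov M;D),\ \ord_Z(s)<k\}
\]
lies in a box as in Lemma~\textup{\ref{lem:sumset}}, then
\[
\delta(\ov M;D')\leq\delta(\ov M;D)+b\log q+\rk H^0(X,M)\log6.
\]
\end{Lemma}

\begin{proof}
Let $S$ be the set of elements of $\aH(\ov M;D)$ of norm at most $1/2$. Differences of elements of $S$ lie in $\aH(\ov M;D)$. List the elements of $\Gamma$ as $\gamma^{(1)}<\gamma^{(2)}<\cdots$, and partition $S$ successively by the equivalence relations $\nu(s-s')>\gamma^{(i)}$, where $\nu(0)=\infty$. Before the $i$-th step, two elements of one class satisfy $\nu(s-s')\geq\gamma^{(i)}$. So each class splits into at most $q$ classes. After the last step, differences within a class lie in $\aH(\ov M;D')$. Together with \eqref{eq:scale}, this gives
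\begin{equation}\label{eq:levelone}
\ah(\ov M;D)\leq\ah(\ov M;D')+\#\Gamma\log q+\rk H^0(X,M)\log6.
\end{equation}

Write $q=p^e$ with $p$ prime. Let $u_1,\dots,u_e\in\OO_{X,x}$ lift a basis of $\FF_q$ over $\FF_p$, and take $l_0$ and $w$ as in $(*)$. For each $\gamma\in l\Gamma$ there is $s_\gamma\in\aH(l\ov M;lD)$ with $\nu(s_\gamma)=\gamma$. Consider the sections
\[
w\Bigl(s'+\sum_{\gamma\in l\Gamma}\sum_{i=1}^ec_{\gamma,i}u_is_\gamma\Bigr),\qquad s'\in\aH(l\ov M;lD'),\quad c_{\gamma,i}\in\{0,\dots,p-1\}.
\]
They are distinct. Indeed, a non-trivial combination $\sum c_iu_i$ with integers $|c_i|<p$ is a unit at $x$, the values $\gamma$ are distinct, and $\gamma_1<lk\leq\ord_Z(s')$. They are sections of $(l+l_0)M$ that vanish along $(l+l_0)D$ and have norm $O(l^d)$. By \eqref{eq:scale} and Lemma~\ref{lem:sumset},
\[
\ah((l+l_0)\ov M;(l+l_0)D)\geq\ah(l\ov M;lD')+l^d(\#\Gamma-b)\log q-O(l^n\log l).
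\]
Divide by $l^d$, take upper limits, and subtract \eqref{eq:levelone}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:base}]
(2) Fix a valuation for each member of $\Sigma$, and add the components of $D$ one at a time. All intermediate pairs are large. Lemmas~\ref{lem:box} and~\ref{lem:onestep} show that each step costs $O(m^n)$.

(1) There is a regular closed point $x$ with prime residue field: spread out a smooth point of $X$ over a number field, and reduce it at a large split prime. Repeat the proof of Lemma~\ref{lem:onestep} at $x$, with $D=0$, with $\Gamma$ the set of all values of non-zero small sections, and with $\{0\}$ in place of each $\aH(l\ov M;lD')$. Now $e=1$, so we may take $u_1=w=1$ and $l_0=0$, and largeness is not needed. We obtain $0\leq\delta(\ov M)+O(m^n)$.

(3) We have $\aH(l(\ov M(k\log p));lk\zeros(p))=p^{lk}\aH(l\ov M)$. So the pair $(\ov M(k\log p);k\zeros(p))$ is large, and its defect is $\delta(\ov M)$. The fibre $\zeros(p)$ is a disjoint union of smooth prime divisors $Z$. For each of them take $z_1=p$. Then $(\nu_2(s),\dots,\nu_d(s))$ is the value of a non-zero section of $mB|_Z$, so it is $O(m)$ by the boundedness of Okounkov bodies \cite[\S1]{LM}. Apply Lemma~\ref{lem:onestep} to each $Z$, with $b_1=k$ and $b_i=O(m)$ for $i\geq2$.
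\end{proof}

\section{Ample invertible sheaves with arbitrary metrics}

Let $X$ be generically smooth and $\ov B$ ample. Put $\omega=c_1(\ov B)$, $\Phi=\omega^n/n!$ and $N_m=\rk H^0(X,mB)$. All $L^2$-norms are taken with respect to $\Phi$. We need two classical expansions.

The first is the arithmetic Hilbert--Samuel formula with its logarithmic term (\cite[Theorem~8 and its proof]{GS2}, \cite{BV}). It says that the arithmetic degree of $H^0(X,mB)$ for the $L^2$-norm is $(\ov B^d)m^d/d!+\frac n4N_m\log m+O(m^n)$. The logarithm of the volume of the unit ball in $\RR^{N_m}$ is $-\frac n2N_m\log m+O(m^n)$. Therefore
\begin{equation}\label{eq:GS}
\achi_{L^2}(m\ov B)=\frac{(\ov B^d)}{d!}m^d-\frac n4N_m\log m+O(m^n).
\end{equation}
The second concerns the Bergman function $\beta_m=\sum|s_i|^2$ of an orthonormal basis of $H^0(Y,mB)$. By \cite{Ze},
\begin{equation}\label{eq:Bergman}
m^{-n}\beta_m=1+O(1/m)\quad\text{in }C^2(Y).
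\end{equation}

\begin{Proposition}\label{prop:ample}
There are constants $m_0$ and $C$, depending only on $X$ and $\ov B$, with the following property. Let $\Lambda\geq m\geq m_0$, let $g\in C^0(X)$ satisfy $0\leq g\leq\Lambda$, and put $\ov M=m\ov B+\ov\OO(g)$. Then $|\ah(\ov M)-\achi_{\sup}(\ov M)|\leq N_m\log2$ and
\[
\achi_{\sup}(\ov M)-C\Lambda m^{n-1}\leq\frac{\avol(\ov M)}{d!}-\frac n4N_m\log m\leq\achi_{L^2}(\ov M)+C\Lambda m^{n-1}.
\]
\end{Proposition}

\begin{proof}
Let $K\subset V=H^0(X,mB)\otimes\RR$ be the unit ball of the supremum norm of $\ov M$. For $m\geq m_0$ there are $N_m$ independent lattice vectors whose norms have sum at most $1$. Thus $K$ contains a fundamental domain of the lattice. Its translates by the lattice points of $K$ lie in $2K$, so $\ah\leq\achi_{\sup}+N_m\log2$. The opposite estimate is the theorem of Minkowski and van der Corput.

Put $dd^c=(i/\pi)\partial\bar\partial$. A \emph{potential} is a real $C^\infty$-function $u$ on $Y$ with $m\omega+dd^cu>0$. Its energy is
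\[
E(u)=\frac1{(n+1)!}\sum_{j=0}^n\int_Yu\,(m\omega+dd^cu)^j\wedge(m\omega)^{n-j}.
\]
Along a smooth path of potentials, $\frac d{dt}E(u_t)=\int\dot u_t(m\omega+dd^cu_t)^n/n!$. Regard the path as a function $u$ on the product of $Y$ with a strip in $\CC$, depending only on the real part $t$ of the new variable. Then $\frac{d^2}{dt^2}E(u_t)$ is a positive constant times the fibre integral of $(m\omega+dd^cu)^{n+1}$. Let $E_m[g]$ be the supremum of $E(u)$ over all potentials $u\leq g$. Taking $u=0$ shows that $E_m[g]\geq0$.

\begin{Claim}\label{claim:upper}
$\achi_{\sup}(\ov M)\leq\achi_{L^2}(m\ov B)+E_m[g]+C\Lambda m^{n-1}$.
\end{Claim}

We combine an entropy bound with Donaldson's convexity argument \cite{Do}. Let $s$ be a random point of $K$ with the uniform distribution. Choose a basis $(s_i)$ of $V$ that is orthonormal for the $L^2$-norm of $m\ov B$ and in which the coordinates of $s$ are uncorrelated. By invariance under conjugation, it is also an orthonormal basis of $H^0(Y,mB)$. Write the variances of the coordinates as $m^{-n}e^{2\mu_i}$. Taking the expectation of $|s(x)|^2\leq e^{2g(x)}$ gives
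\begin{equation}\label{eq:covariance}
m^{-n}\sum\nolimits_ie^{2\mu_i}|s_i|^2\leq e^{2g}.
\end{equation}
Integration over $Y$ shows that $\mu_i\leq C\Lambda$. The entropy $\log\vol(K)$ of $s$ is at most the entropy of a Gaussian vector with the same variances, namely $\frac12\sum\log(2\pi e\,m^{-n}e^{2\mu_i})$. Hence
\[
\achi_{\sup}(\ov M)\leq\achi_{L^2}(m\ov B)+\sum\nolimits_i\mu_i+O(m^n).
\]
We may assume that $\sum\mu_i\geq0$, and then $\sum|\mu_i|\leq2C\Lambda N_m$.

Put $u_t=\frac12\log(m^{-n}\sum e^{2t\mu_i}|s_i|^2)$. These are potentials because $mB$ is very ample. Moreover $m\omega+dd^cu\geq0$ on the product of $Y$ with the strip, so $E(u_t)$ is convex. By \eqref{eq:Bergman}, $E(u_0)=O(m^{n-1})$ and
\[
\frac d{dt}\Big|_{t=0}E(u_t)=\sum_i\mu_i\int_Y\frac{|s_i|^2}{\beta_m}\frac{(m\omega+dd^cu_0)^n}{n!}=\sum_i\mu_i+O(\Lambda m^{n-1}).
\]
Since $u_1\leq g$ by \eqref{eq:covariance}, we get $E_m[g]\geq E(u_1)\geq\sum\mu_i-O(\Lambda m^{n-1})$. This proves the claim.

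\begin{Claim}\label{claim:lower}
$\achi_{L^2}(\ov M)\geq\achi_{L^2}(m\ov B)+E_m[g]-C\Lambda m^{n-1}$.
\end{Claim}

Here we follow the method of Berman and Berndtsson \cite{BBe}; see also \cite{BF}. For a continuous function $w$ on $Y$, put
\[
\mathcal D(w)=-\frac12\log\det\Bigl(\int_Y\langle s_i,s_j\rangle e^{-2w}\Phi\Bigr)_{i,j}.
\]
This functional is increasing, and $\mathcal D(g)=\achi_{L^2}(\ov M)-\achi_{L^2}(m\ov B)$.

Let $u_1\leq g$ be a potential with $E(u_1)\geq0$. By X.~Chen's theorem on approximate geodesics \cite{ChX}, there is a smooth path of potentials from $u_0=0$ to $u_1$ such that $m\omega+dd^cu\geq0$ on the product and $0\leq\frac{d^2}{dt^2}E(u_t)\leq1$. In particular $u_t$ is convex in $t$, so $\dot u_0\leq u_1\leq\Lambda$. Moreover
\[
m^n\int_Y\dot u_0\Phi\geq E(u_1)-1\geq-1.
\]
These two bounds give $\int|\dot u_0|\Phi=O(\Lambda)$.

Choose $c>0$ with $\operatorname{Ric}(\omega)+c\omega\geq0$, where $\operatorname{Ric}(\omega)$ is the first Chern form of $-K_Y$ for the metric defined by $\Phi$. Assume $m>c$ and put $w_t=(1-c/m)u_t$. Then $m\omega+\operatorname{Ric}(\omega)+dd^cw\geq0$ on the product. Berndtsson's theorem \cite[Theorem~1.2]{Be} says that the direct image of the relative canonical bundle twisted by a semipositive line bundle has semipositive curvature. Applied to $mB=K_Y+(mB-K_Y)$, it shows that $\mathcal D(w_t)$ is convex. Since $g\geq0$, we have $w_1\leq g$. Using \eqref{eq:Bergman}, we obtain
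\[
\mathcal D(g)\geq\mathcal D(w_1)\geq\Bigl(1-\frac cm\Bigr)\int_Y\dot u_0\beta_m\Phi\geq E(u_1)-O(\Lambda m^{n-1}).
\]
This proves the second claim.

\smallskip
Now apply both claims to $(lm,lg,l\Lambda)$ and let $l\to\infty$. We have $E_{lm}[lg]=l^dE_m[g]$. The mean value inequality on small balls and the continuity of $g$ show that the supremum norm and the $L^2$-norm of $l\ov M$ differ by a factor $e^{o(l)}$. With \eqref{eq:GS}, we recover the formula of Berman--Boucksom \cite{BBo}:
\[
\avol(\ov M)/d!=(\ov B^d)m^d/d!+E_m[g].
\]
The proposition follows by inserting this formula and \eqref{eq:GS} into the two claims.
\end{proof}

\section{A lower bound for the number of small sections}

We keep the notation of Section~2 and assume in addition that $X$ is normal. To pass from $\achi_{L^2}$ to $\achi_{\sup}$, we use a standard estimate for the volume of an intersection of slabs (cf. \cite{CP}).

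\begin{Lemma}\label{lem:slabs}
Let $\ov M$ be $mB$ with any continuous metric, and let $\|\cdot\|_e$ be a euclidean norm on $H^0(X,mB)\otimes\RR$ with $\|\cdot\|_{\sup}\leq\|\cdot\|_e$. For $m\geq m_0$,
\[
\achi_{\sup}(\ov M)\geq\achi(H^0(X,mB),\|\cdot\|_e)+\frac n2N_m\log m-Cm^n\log\log m,
\]
where $m_0$ and $C$ depend only on $X$ and $B$.
\end{Lemma}

\begin{proof}
Put $l=\lceil\log m\rceil$ and $J=N_{lm}$. Choose $x_1,\dots,x_J\in Y$ maximizing the norm of the determinant of a basis of $H^0(Y,lM)$. The Lagrange interpolation sections for these points have supremum norm $1$, so $\|w\|_{\sup}\leq J\max_i|w(x_i)|$ on $H^0(Y,lM)$. Take $w=s^l$. As $J^{1/l}$ is bounded, we get $\|s\|_{\sup}\leq C\max_i|s(x_i)|$ on $H^0(Y,M)$.

In unitary frames, the real and imaginary parts of the $s(x_i)$ are $2J$ linear forms of norm at most $1$ for $\|\cdot\|_e$. Each of them exceeds $t$ in absolute value on a fraction at most $2e^{-N_mt^2/2}$ of the euclidean unit ball. Take $t^2=2\log(8J)/N_m$. Then $\|s\|_{\sup}\leq C(m^{-n}\log m)^{1/2}$ on at least half of that ball, and the lemma follows.
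\end{proof}

We say that $\ov A$ is \emph{$(\rho,\kappa)$-regular} if
\begin{equation}\label{eq:regular}
|s(x)|^2\leq\kappa\,r^{-2n}\int_{\mathbb B(x,r)}|s|^2\Phi
\end{equation}
for every ball $\mathbb B(x,r)\subset Y$ with $r\leq\rho$ and every holomorphic section $s$ of $A$ on it. Suppose that a hermitian invertible sheaf has, on each ball of radius $\rho$, a holomorphic frame whose norm lies between two fixed positive constants. By the mean value inequality it is $(\rho,O(1))$-regular. Tensoring with it preserves regularity at scale $\rho$, up to a bounded change of $\kappa$.

Such frames exist for $\pmb a\cdot\LL+\ov\OO(f)$, with fixed $C^\infty$-sheaves $\ov L_i$ and $|\pmb a|_1=O(m)$, in each of the following cases:
\begin{enumerate}
\item[(R1)] $\|f\|_{\Hol^\alpha}=O(m)$ and $\rho=m^{-1/\alpha}$;
\item[(R2)] $\rho\leq m^{-1/2}$ and $f$ has Lipschitz constant $O(1/\rho)$.
\end{enumerate}
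Indeed, in local coordinates the weight differs by $O(1)$ on the ball from a real affine function, and such a function is pluriharmonic.

\begin{Proposition}\label{prop:lower}
There is a constant $C_B$, depending only on $X$ and $\ov B$, with the following property. Let $\ov G_1,\dots,\ov G_e$ be $C^\infty$-hermitian invertible sheaves with non-zero global sections $\tau_1,\dots,\tau_e$, each having a smooth divisor on $Y$. Let $\kappa\geq1$. Then there are constants $C$ and $m_0$ for which the following holds. Suppose that $m\geq m_0$ and $0<\rho\leq m^{-1/2}$, and that
\[
\ov A=m\ov B-\sum\nolimits_ib_i\ov G_i+\ov\OO(f),\qquad b_i\in\ZZ,\quad0\leq b_i\leq\kappa m,\quad\|f\|_{\sup}\leq\kappa m,
\]
is big and $(\rho,\kappa)$-regular. Then, with $N=N_m$ and $N'=\rk H^0(X,A)$,
\begin{multline*}
\delta(\ov A)\leq\bigl(nN+n(n+2)(N-N')+C_B|\pmb b|_1m^{n-1}\bigr)\log\frac1\rho\\
-\frac n4N\log m+Cm^n\log\log m.
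\end{multline*}
\end{Proposition}

It will be essential that $C_B$ does not depend on the $\ov G_i$.

\begin{proof}
We set $\theta=\rho^{n+1}$, $\tau=\prod\tau_i^{b_i}$, and
\[
g=f+\sum\nolimits_ib_i\log\max\{|\tau_i|,\theta\},\qquad\ov M=m\ov B+\ov\OO(g).
\]
The set $T=\bigcup_i\{|\tau_i|<\theta\}$ has volume $O(\theta^2)=O(\rho^{2n+2})$. If $s'\in H^0(Y,A)$ and $s=s'\tau$, then $|s|_{\ov M}\leq|s'|_{\ov A}$, with equality outside $T$.

\medskip
{\bf Step 1}: We compare $\ov A$ with $\ov M$. Apply \eqref{eq:regular} at a point $x$ where $|s'|$ is maximal. This gives
\[
\|s'\|_{\sup}^2\leq\kappa\rho^{-2n}\int_{\mathbb B(x,\rho)}|s|^2\Phi+O(\rho^2)\|s'\|_{\sup}^2.
\]
For $m\geq m_0$ the last term can be absorbed in the left side, and we obtain
\begin{equation}\label{eq:tube}
\|s\|_{\sup}\leq\|s'\|_{\sup}\leq C\|s\|_{\sup},\qquad\|s\|_{\sup}\leq C\rho^{-n}\|s\|_{L^2}.
\end{equation}
Put $D=\zeros(\tau)$. We have $\tau^l\aH(l\ov A)\subset\aH(l\ov M;lD)$ for all $l$. So $(\ov M;D)$ is large, and $\limsup_l l^{-d}\ah(l\ov M;lD)\geq\avol(\ov A)/d!$. On the other hand, \eqref{eq:tube} and \eqref{eq:scale} give $\ah(\ov M;D)\leq\ah(\ov A)+O(m^n)$. Since $g\leq Cm$, Proposition~\ref{prop:base}\,(2) applies, and
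\[
\delta(\ov A)\leq\delta(\ov M;D)+O(m^n)\leq\delta(\ov M)+O(m^n).
\]

\medskip
{\bf Step 2}: We make the weight non-negative. Fix a prime $p$ over which $X$ is smooth. Let $k$ be the least integer with
\[
k\log p\geq\kappa m+(n+1)|\pmb b|_1\log(1/\rho).
\]
Then $0\leq g+k\log p\leq k\log p+Cm$. Apply Proposition~\ref{prop:base}\,(3) to $\ov M$, and Proposition~\ref{prop:ample} to $\ov M(k\log p)$. The constants in both statements depend only on $X$ and $\ov B$. Also, $\achi_{L^2}-\achi_{\sup}$ is unchanged when the metric is multiplied by a constant. Hence
\[
\delta(\ov M)\leq\frac n4N\log m+\achi_{L^2}(\ov M)-\achi_{\sup}(\ov M)+C_B|\pmb b|_1m^{n-1}\log\frac1\rho+O(m^n).
\]

\medskip
{\bf Step 3}: We estimate $\achi_{L^2}-\achi_{\sup}$. The function $g-f$ has Lipschitz constant $O(m/\theta)=O(\rho^{-n-3})$. By (R2), applied to $\ov M-\ov A$, the sheaf $\ov M$ is $(\rho^{n+3},O(1))$-regular. Thus $\|\cdot\|_{\sup}\leq C\rho^{-n(n+3)}\|\cdot\|_{L^2}$ on all sections of $M$. On the subspace $V'=\tau H^0(X,A)\otimes\RR$, of dimension $N'$, we have the better bound \eqref{eq:tube}.

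Define $\|\cdot\|_e$ by multiplying the $L^2$-norm by $2C\rho^{-n}$ on $V'$ and by $2C\rho^{-n(n+3)}$ on its orthogonal complement. Then $\|\cdot\|_{\sup}\leq\|\cdot\|_e$, and Lemma~\ref{lem:slabs} yields
\begin{multline*}
\achi_{L^2}(\ov M)-\achi_{\sup}(\ov M)\leq\bigl(nN'+n(n+3)(N-N')\bigr)\log\frac1\rho\\
-\frac n2N\log m+O(m^n\log\log m).
\end{multline*}
The three steps together prove the proposition.
\end{proof}

\section{The derivative of the arithmetic volume}

The facts in the first lemma are essentially due to Chen \cite{Ch2,Ch3}; see also \cite{YZ2}. We recall the proof because we need them for real classes.

\begin{Lemma}\label{lem:derivative}
\begin{enumerate}
\item[(1)] For a real class $\ov A$, the function $t\mapsto\avol(\ov A(t))$ is convex and non-decreasing. If $\ov A$ is big, this function is differentiable at $0$ and $\dvol(\ov A)>0$. Otherwise $\dvol(\ov A)=0$.
\item[(2)] For a continuous hermitian invertible sheaf $\ov P$, let $R_l$ be the $\QQ$-span of $\aH(l\ov P)$. For every $t>0$,
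\[
\limsup_{l\to\infty}\frac{\dim R_l}{l^n/n!}\leq\frac{\avol(\ov P(t))-\avol(\ov P)}{d\,t}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\lambda_i$ be the successive minima of $l\ov P$. By \eqref{eq:minima},
\[
\ah(l(\ov P(t)))=\sum\nolimits_i\max\{lt-\log\lambda_i,0\}+o(l^d).
\]
The sum is convex in $t$, and $\lambda_i\leq1$ for exactly $\dim R_l$ indices. This gives (2) and the convexity, which extends to real classes by (V1).

If $\ov A$ is big, the $d$-th root of the function is concave near $0$ by (V3). Hence the two one-sided derivatives agree. The function vanishes for $t\ll0$, because first minima decrease at most exponentially \cite{Ch1}. By convexity its derivative at $0$ is positive. If $\ov A$ is not big, the function vanishes for all $t\leq0$.
\end{proof}

The next lemma encloses a graded linear series in an ample one of almost the same volume. Approximation from above by multiplier ideals comes from the theory of nef $b$-divisors \cite{BdFF,DF}. We give a direct proof of the form we need.

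\begin{Lemma}\label{lem:above}
Let $P$ be an invertible sheaf on a smooth projective integral $\QQ$-scheme $W$ of dimension $n$. Let $R_l\subset H^0(W,lP)$ be a graded linear series such that $R_1$ defines a birational map onto its image, and put $v=\limsup n!\dim R_l/l^n$. For every $\epsilon>0$ there are a smooth projective birational model $W'\to W$, an integer $k>0$, an effective divisor $F$ and a very ample sheaf $G$ on $W'$ such that:
\begin{enumerate}
\item[(1)] $B=kP-F+G$ is ample and $(B^n)\leq k^n(v+\epsilon)$;
\item[(2)] every element of $R_{lk}$ vanishes along $lF$, for all $l\geq1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We omit pull-backs from the notation. Let $\mathfrak a_j$ be the base ideal of $R_j$, and let $D_j$ be its divisor on a log resolution $W_j$. The class $\xi_j=P-D_j/j$ is nef. Since $R_j$ defines a birational map, the Hilbert function of its image shows that $0<(\xi_j^n)\leq v$. Put $v_0=\sup_j(\xi_j^n)$. If $j$ divides $i$, then $\xi_i-\xi_j$ is effective, so that
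\begin{equation}\label{eq:mixed}
(\xi_i\cdot\xi_j^{n-1})\leq(\xi_i^n)\leq v_0.
\end{equation}

Let $\mathcal J_k$ be the $k$-th asymptotic multiplier ideal of $\mathfrak a_\bullet$. Thus $\mathcal J_k=\mathcal J(\mathfrak a_i^{k/i})$ for sufficiently divisible $i$. We use two facts from \cite[\S9.4 and \S11.2]{La}, both of which can be checked over $\CC$. First, $\mathfrak a_{lk}\subset\mathcal J_k^{\,l}$. Second, there is a very ample $G_0$ such that $(kP+G_0)\otimes\mathcal J_k$ is globally generated for all $k$. Let $F_k$ be the divisor of $\mathcal J_k$ on a log resolution. Then $\zeta_k=P+(G_0-F_k)/k$ is nef.

Fix $j$, and take $i$ divisible by $j$ and computing $\mathcal J_k$. For a prime divisor $E$ on $W_j$, put $c_E=1+\ord_E(K_{W_j/W})$. The definition of the multiplier ideal gives
\[
\ord_E(\mathcal J_k)\geq(k/i)\ord_E(\mathfrak a_i)-c_E.
\]
Moreover $\ord_E(\mathfrak a_i)=0$ unless $E$ is a component of $D_j$. After push-forward to $W_j$ we therefore have $\zeta_k\leq\xi_i+(G_0+\sum_{E\subset D_j}c_EE)/k$. By \eqref{eq:mixed}, $(\zeta_k\cdot\xi_j^{n-1})\leq v_0+C_j/k$, with $C_j$ independent of $k$. The Khovanskii--Teissier inequality \cite[\S1.6]{La}, applied to the conjugate components over $\CC$, now gives
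\[
(\zeta_k^n)(\xi_j^n)^{n-1}\leq(v_0+C_j/k)^n.
\]
Choosing first $j$ and then $k$, we get $(\zeta_k^n)<v+\epsilon$.

Let $W'$ be a log resolution of $\mathcal J_k$, and let $G_1$ be very ample on $W'$. For a large integer $c$, the data $ck$, $F=cF_k$ and $G=cG_0+G_1$ have the required properties.
\end{proof}

\section{Proofs of the main theorems}

We first remove the singularities of $X$. If $\ov H$ is ample on a generically smooth model and $\ov M\leq m\ov H$, then
\begin{equation}\label{eq:lipschitz}
\avol(\ov M)-\avol(\ov M-\ov H)\leq d\,m^n(\ov H^d).
\end{equation}
This is clear if $\ov M$ is not big. Otherwise, let $\ov B$ be a rational ample class below $\ov M$, as given by (V2). Then $(\ov B^n\cdot\ov H)\leq m^n(\ov H^d)$. By (V3), $\avol(\ov M-\ov H)\geq\avol(\ov B)-dm^n(\ov H^d)$, and \eqref{eq:lipschitz} follows.

\begin{Lemma}\label{lem:resolve}
Let $\pi:X'\to X$ be birational, with $X'$ normal and generically smooth. There are a $C^\infty$-hermitian invertible sheaf $\ov L_0$ on $X$ and a constant $C$ such that
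\[
\delta(\pi^*\ov A)\leq\delta(\ov A)\leq\delta(\pi^*(\ov A-\ov L_0))+Cm^n
\]
for all $m\geq1$ and all $\ov A=\pmb a\cdot\LL+\ov\OO(f)$ with $\pmb a\in\ZZ^r$, $|\pmb a|_1\leq m$ and $\|f\|_{\sup}\leq m$.
\end{Lemma}

\begin{proof}
As in \cite[\S5]{Mo2}, choose $\ov L_0$ with a non-zero small section lying in the annihilator of $\pi_*\OO_{X'}/\OO_X$. Multiplication by this section gives the first of the inequalities
\[
\ah(\pi^*(\ov A-\ov L_0))\leq\ah(\ov A)\leq\ah(\pi^*\ov A).
\]
There is a fixed ample $\ov H$ on $X'$ with $\pi^*\ov L_0\leq\ov H$ and $\pi^*\ov A\leq m\ov H$. Now use \eqref{eq:lipschitz} and the birational invariance of the volume.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We may replace $(m,\rho)$ by $(cm,\rho/c)$ for a fixed integer $c$, so we may assume that $m$ is large. By Lemma~\ref{lem:resolve}, after adding $\ov L_0$ to the list of sheaves, we may also assume that $X$ is normal and generically smooth. The first inequality is then Proposition~\ref{prop:base}\,(1).

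For the second, put
\[
f^*(x)=\inf_y\bigl(f(y)+2m\dist(x,y)/\rho\bigr),\qquad\ov A^*=\pmb a\cdot\LL+\ov\OO(f^*).
\]
Then $f-\osc_\rho(f)\leq f^*\leq f$ and $\|f^*\|_{\sup}\leq m$. By (V1),
\[
\delta(\ov A)\leq\delta(\ov A^*)+Cm^n\osc_\rho(f).
\]
If $\ov A^*$ is not big, then $\delta(\ov A^*)\leq0$ and we are done. Suppose that it is big. The Lipschitz constant of $f^*$ is at most $2\rho^{-2}$, so $\ov A^*$ is $(\rho^2,O(1))$-regular by (R2). Fix an ample $\ov B$ such that $B$ and all $B\pm L_i$ are very ample. These sheaves have sections with smooth divisors on $Y$, and
\[
\pmb a\cdot\LL=m\ov B-\sum\nolimits_i|a_i|\bigl(\ov B-\operatorname{sgn}(a_i)\ov L_i\bigr)-(m-|\pmb a|_1)\ov B.
\]
Proposition~\ref{prop:lower} gives $\delta(\ov A^*)\leq Cm^n\log(1/\rho)$.
\end{proof}

Theorem~\ref{thm:A} will follow from the next statement, which refines \cite[Theorem~5.2]{Mo2} for big limits.

\begin{Theorem}\label{thm:sequence}
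Let $\ov L_1,\dots,\ov L_r$ be $C^\infty$-hermitian invertible sheaves. Let $\pmb a_m\in\ZZ^r$ and $f_m\in C^0(X)$ be such that $\pmb a_m/m\to\pmb a$, and $f_m/m\to f$ uniformly. Put $\ov A_m=\pmb a_m\cdot\LL+\ov\OO(f_m)$, and assume that $\ov A=\pmb a\cdot\LL+\ov\OO(f)$ is big.
\begin{enumerate}
\item[(1)] We have
\[
\liminf_{m\to\infty}\frac{\delta(\ov A_m)}{m^n\log m}\geq\frac n4\cdot\frac{\dvol(\ov A)}{d!}.
\]
\item[(2)] If $f_m/m$ is bounded in $\Hol^\alpha$, where $0<\alpha\leq2$, then
\[
\limsup_{m\to\infty}\frac{\delta(\ov A_m)}{m^n\log m}\leq\Bigl(\frac n\alpha-\frac n4\Bigr)\frac{\dvol(\ov A)}{d!}.
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
The sequence $\ov A_m-\ov L_0$ satisfies the same hypotheses, with the same limit. By Lemma~\ref{lem:resolve} we may therefore assume that $X$ is normal and generically smooth. Passing to a higher normal model then changes no defect, and we omit pull-backs. Writing each $\ov L_i$ as a difference, we may also assume that each $L_i$ is generated by small sections. Put $v=\dvol(\ov A)/d$, so that $v/n!=\dvol(\ov A)/d!$. Fix $\epsilon>0$.

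\medskip
{\bf Step 1}: We prove (1). Choose $t>0$ with $\avol(\ov A)-\avol(\ov A(-t))>d\,t(v-\epsilon)$. Consider $\ov A^-=\pmb a^-\cdot\LL+\ov\OO(f-\eta)$, where $\eta>0$ and $\pmb a^-\in\QQ^r$ is smaller than $\pmb a$ in every coordinate. Take $\ov A^-$ close to $\ov A$. By (V1) and (V2), after changing the model there are an integer $k>0$ with $k\pmb a^-\in\ZZ^r$ and an ample $\ov B\leq k\ov A^-$ such that $k^{-d}\avol(\ov B)>\avol(\ov A)-d\,t\epsilon$. By (V1),
\[
\avol(\ov A(-t))\geq k^{-d}\avol(\ov B(-kt))\geq k^{-d}\avol(\ov B)-d\,tk^{-n}(B_\QQ^n).
\]
It follows that $(B_\QQ^n)\geq k^n(v-2\epsilon)$.

Put $j=[m/k]$ and write
\[
\ov A_m-j\ov B=j(k\ov A^--\ov B)+(\pmb a_m-jk\pmb a^-)\cdot\LL+\ov\OO\bigl(f_m-jk(f-\eta)\bigr).
\]
For $m\gg0$, the coefficients and the function on the right are non-negative and $O(m)$. So $\ov A_m-j\ov B$ has a small section $\sigma_m$ that is a monomial of degree $O(m)$ in finitely many fixed non-zero sections. In particular $|\sigma_m|\geq e^{-Cm}$ on a fixed open set meeting all components of $Y$. By \eqref{eq:doubling}, there is $C_1$, independent of $l$ and $m$, such that a section $s$ of $ljB$ with $|s\sigma_m^l|\leq1$ has $\|s\|_{\sup}\leq e^{C_1lm}$. Put $g_m=\min\{-\log|\sigma_m|,C_1m\}$. Then $0\leq g_m\leq C_1m$ and
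\[
\aH(l\ov A_m;l\zeros(\sigma_m))=\sigma_m^l\,\aH\bigl(l(j\ov B+\ov\OO(g_m))\bigr)\qquad(l\geq1).
\]
Propositions~\ref{prop:base}\,(2) and~\ref{prop:ample} give
\[
\delta(\ov A_m)\geq\delta(j\ov B+\ov\OO(g_m))-O(m^n)\geq\frac n4\rk H^0(X,jB)\log j-O(m^n).
\]
As $\epsilon$ is arbitrary, (1) follows. Moreover $\sigma_mH^0(X,jB)$ is spanned by small sections, so the same construction shows that
\begin{equation}\label{eq:rank}
\dim_\QQ\operatorname{span}\aH(\ov A_m)\geq(v-o(1))m^n/n!.
\end{equation}

\medskip
{\bf Step 2}: We begin the proof of (2) by choosing a new ample sheaf, this time from above. By Lemma~\ref{lem:derivative}\,(1), there is $t>0$ with $\avol(\ov A(t))-\avol(\ov A)<d\,t(v+\epsilon)$. By (V1), the same inequality holds for some $\ov A^+=\pmb a^+\cdot\LL+\ov\OO(f+\eta)$, where $\eta>0$ and $\pmb a^+\in\QQ^r$ is larger than $\pmb a$ in every coordinate.

By $(*)$, the small sections of some integral multiple $\ov P$ of $\ov A^+$ define a birational map. Apply Lemmas~\ref{lem:derivative}\,(2) and~\ref{lem:above} to $\ov P$. We obtain a model $W'$ of $X_\QQ$, an integer $k$ with $k\pmb a^+\in\ZZ^r$, an effective divisor $F$ and a very ample $G$ such that
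\[
B=k\pmb a^+\cdot\pmb L-F+G\ \text{ is ample},\qquad(B^n)\leq k^n(v+2\epsilon),
\]
and such that all small sections of $lk\ov A^+$ vanish along $lF$ on $W'$. These properties persist when $k,F,G,B$ are multiplied by the same positive integer.

We extend these data over $\ZZ$. By blowing up and normalizing, find a normal projective model of $W'$ that dominates $X$ and on which $F$ and $B$ extend as Cartier divisors. Let $H$ be ample on it. For $c\gg0$ the base ideal of $cB-H$ is vertical. On its normalized blow-up, the sum of $H$ and the moving part of $cB-H$ is ample, and it restricts to $cB$ on $W'$. After multiplying the data by $c$ and renaming the model, we may thus assume that $X_\QQ=W'$ and that $B$ is ample on $X$. A positive metric, scaled by a small enough constant, makes $\ov B$ ample.

Subtracting the divisor of an integer from the extension of $F$, we arrange that $F=F_h-D$. Here $F_h$ is the closure of $F|_{X_\QQ}$, and $D$ is an effective vertical Weil divisor. Give $\OO_X(F)$ a $C^\infty$-metric, and define $\ov G$ on $X$ by $\ov B=k\pmb a^+\cdot\LL-\ov F+\ov G$. The canonical rational section $1_F$ is holomorphic on $Y$.

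\medskip
{\bf Step 3}: We remove $F$ from $\ov A_m$. Put $j=[m/k]$ and $\pmb c_m=jk\pmb a^+-\pmb a_m$. For $m\gg0$ we have $\pmb c_m\geq0$ and $jk(f+\eta)\geq f_m$. So $jk\ov A^+-\ov A_m$ is generated by small sections. Consequently every small section of $l\ov A_m$ vanishes along $ljF_h$.

Apply \eqref{eq:doubling} to an open set whose closure avoids $F$. We find $c_0>0$, independent of $l$ and $m$, such that any section $s$ of $l(\ov A_m-j\ov F)$ on $Y$ with $|s\,1_F^{lj}|\leq1$ has $\|s\|_{\sup}\leq c_0^{-lj}$. Put
\[
\ov A'_m=\ov A_m-j\ov F+\ov\OO\bigl(-j\log\max\{|1_F|,c_0\}\bigr).
\]
By the choice of $c_0$, multiplication by $1_F^{lj}$ is a bijection from $\aH(l\ov A'_m;ljD)$ onto $\aH(l\ov A_m)$ for every $l$. For $m\gg0$ the sheaf $\ov A_m$ is big. Hence $\ov A'_m$ is big and $(\ov A'_m;jD)$ is large. Proposition~\ref{prop:base}\,(2) gives
\begin{equation}\label{eq:removeF}
\delta(\ov A_m)=\delta(\ov A'_m;jD)\leq\delta(\ov A'_m)+O(m^n).
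\end{equation}

Let $\rho=m^{-1/\alpha}$. The norm of a local section $s$ of $\ov A'_m$ is the maximum of $|s\,1_F^j|_{\ov A_m}$ and $c_0^j|s|_{\ov A_m-j\ov F}$. By (R1), each of these two functions satisfies \eqref{eq:regular} with bounded $\kappa$. Therefore $\ov A'_m$ is $(\rho,O(1))$-regular.

\medskip
{\bf Step 4}: We have
\[
\ov A'_m=j\ov B-j\ov G-\pmb c_m\cdot\LL+\ov\OO(f'_m),\qquad\|f'_m\|_{\sup}=O(m).
\]
To make the term containing $C_B$ in Proposition~\ref{prop:lower} small, we use divisors of high degree with low multiplicity. Fix a positive integer $q$. The sheaves $G$, $qG$, $L_i$ and $qL_i$ are globally generated on $X_\QQ$. By Bertini's theorem, each has a non-zero section on $X$ whose divisor on $Y$ is smooth or empty. Take these sheaves as the $\ov G_i$ of Proposition~\ref{prop:lower}. Dividing $j$ and the entries of $\pmb c_m$ by $q$ with remainder, we write
\[
j\ov G+\pmb c_m\cdot\LL=\sum\nolimits_ib_i\ov G_i,\qquad b_i\geq0,\quad|\pmb b|_1\leq C_2m/q+(r+1)q,
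\]
where $C_2$ is independent of $q$.

Apply Proposition~\ref{prop:lower} with $j$ in place of $m$. We have $N\leq(v+2\epsilon+o(1))m^n/n!$. By \eqref{eq:rank} and Step~3, $N'\geq(v-o(1))m^n/n!$. Together with \eqref{eq:removeF}, this yields
\[
\limsup_{m\to\infty}\frac{\delta(\ov A_m)}{m^n\log m}\leq\Bigl(\frac n\alpha-\frac n4\Bigr)\frac{v+2\epsilon}{n!}+\frac{2n(n+2)\epsilon}{\alpha\,n!}+\frac{C_BC_2}{\alpha q}.
\]
Neither $C_B$ nor $C_2$ depends on $q$. Letting $q\to\infty$ and then $\epsilon\to0$ proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $\ov A_m=\sum[ma_i]\ov L_i+\ov\OO(mf)$. The difference $m\ov A-\ov A_m$ is a combination of the $\ov L_i$ with bounded coefficients. By monotonicity, $m^d\avol(\ov A)$ lies between $\avol(\ov A_m-\ov H)$ and $\avol(\ov A_m+\ov H)$ for a fixed ample $\ov H\geq0$ on a generically smooth model. Enlarging $\ov H$ and using \eqref{eq:lipschitz}, we get
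\[
\avol(\ov A_m)=m^d\avol(\ov A)+O(m^n).
\]
If $\ov A$ is big, apply Theorem~\ref{thm:sequence} with $\alpha=2$, where the two bounds coincide. If $\ov A$ is not big, then $\dvol(\ov A)=0$, and the first inequality of Theorem~\ref{thm:B} gives $0\leq\ah(\ov A_m)\leq O(m^n)$.
\end{proof}

\section{Examples}

\begin{Example}\label{ex:cantor}
Let $0<\beta<1$ and $\alpha=1+\beta$. We construct a metric of class $C^{1,\beta}$ on $L=\OO(1)$ over $\mathbb P^1_\ZZ$ for which Theorem~\ref{thm:A} fails.

Consider the symmetric Cantor set in $[0,1]$ whose $l$-th stage consists of $2^l$ intervals of length $2^{-l/\beta}$. The distribution function $\psi$ of its natural measure is $\beta$-H\"older. Put $\varphi(x)=2+\int_{-\infty}^x\psi$. The weight $\varphi(\log|z|)$ defines a $C^{1,\beta}$-metric on $L$. As a section of $m\ov L$, the monomial $z^k$ has norm $e^{-m\vartheta(k/m)}$, where
\[
\vartheta(y)=\min_{0\leq x\leq1}(\varphi(x)-xy)\geq1\qquad(0\leq y\leq1).
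\]
For $\sum c_kz^k$ to be small, the conditions $|c_k|\leq e^{m\vartheta(k/m)}$ are necessary. The same conditions with the right side divided by $m+1$ are sufficient. Applying this to $\ov L(t)$ gives $\avol(\ov L(t))=2\int_0^1(\vartheta+t)$ for $|t|<1$, so $\dvol(\ov L)=2$. The formula of Theorem~\ref{thm:A} would therefore say that $\delta(m\ov L)\sim\frac14m\log m$.

Choose $l$ with $2^l\asymp m^{\beta/\alpha}$. For an interval $I$ of the $l$-th stage, $\psi(I)$ is a dyadic interval of length $2^{-l}$. If $x\in I$ and $y\in\psi(I)$, then
\[
\varphi(x)-xy-\vartheta(y)\leq|I|\cdot|\psi(I)|=O(1/m).
\]
Parseval's formula on the circle $|z|=e^x$ shows that a small section satisfies
\[
\sum_{k/m\in\psi(I)}c_k^2\,e^{-2m\vartheta(k/m)}\leq C.
\]
Assign each $k$ to one interval $I$. The vector $(c_k)$ then lies in a product of $2^l$ ellipsoids, each of dimension $\asymp m2^{-l}\asymp m^{1/\alpha}$. This product contains a unit cube, so its number of lattice points is at most $2^{m+1}$ times its volume. Hence
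\[
\ah(m\ov L)\leq\sum_{k=0}^mm\vartheta(k/m)-\frac{m\log m}{2\alpha}+O(m).
\]
Since $\vartheta$ is Lipschitz, it follows that $\delta(m\ov L)\geq\frac1{2\alpha}m\log m-O(m)$, and $\frac1{2\alpha}>\frac14$.
\end{Example}

\begin{Example}\label{ex:slow}
Let $\ov L$ be big on any $X$, and let $\epsilon_m\to0$. We construct $f\in C^0(X)$ such that $\delta(m(\ov L(f)))\geq\epsilon_mm^d$ for infinitely many $m$.

Start with $\ov M_0=\ov L$, $m_0=0$ and $S_0=\emptyset$. Given $\ov M_{k-1}\geq\ov L$, put $\eta=2^{-k}$ and
\[
\gamma_k=\bigl(\avol(\ov M_{k-1}(\eta/2))-\avol(\ov M_{k-1})\bigr)/d!.
\]
By Lemma~\ref{lem:derivative}, $\gamma_k>0$. Choose $m_k>m_{k-1}$ with $\epsilon_{m_k}\leq\gamma_k/2$ and
\[
\ah\bigl(m_k\ov M_{k-1}+\ov\OO(\log2)\bigr)\leq\bigl(\avol(\ov M_{k-1})/d!+\gamma_k/2\bigr)m_k^d.
\]
Algebraic points are dense in $Y$. So there is a finite set $S_k\supset S_{k-1}$ of algebraic points such that $\|s\|_{\sup}\leq2\max_{S_k}|s|$ for all sections $s$ of $m_k\ov M_{k-1}$. Take a non-zero small section $\tau$ of some $\ov H$ that vanishes on $S_k$. For a rational number $c>0$, put
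\[
\psi_k=\max\{0,\eta+c\log|\tau|\},\qquad\ov M_k=\ov M_{k-1}(\psi_k).
\]
Then $0\leq\psi_k\leq2^{-k}$, and $\psi_k=0$ on $S_k$. Multiplication by powers of $\tau$ gives $\avol(\ov M_k)\geq\avol(\ov M_{k-1}(\eta)-c\ov H)$. By (V1) and Lemma~\ref{lem:derivative}, we can take $c$ so small that $\avol(\ov M_k)\geq\avol(\ov M_{k-1}(\eta/2))$.

Let $f=\sum_k\psi_k$. The metrics of $\ov L(f)$ and $\ov M_{k-1}$ agree on $S_k$. Hence a small section of $m_k(\ov L(f))$ has norm at most $2$ as a section of $m_k\ov M_{k-1}$. Since $\avol(\ov L(f))\geq\avol(\ov M_k)$, we conclude that
\[
\delta(m_k(\ov L(f)))\geq\gamma_km_k^d/2\geq\epsilon_{m_k}m_k^d\qquad\text{for all }k.
\]
\end{Example}

\begin{thebibliography}{99}

\bibitem{BBe} R.~Berman and B.~Berndtsson, Moser--Trudinger type inequalities for complex Monge--Amp\`ere operators and Aubin's ``hypoth\`ese fondamentale'', arXiv:1109.1263.

\bibitem{BBo} R.~Berman and S.~Boucksom, Growth of balls of holomorphic sections and energy at equilibrium, Invent. Math. 181 (2010).

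\bibitem{BF} R.~Berman and G.~Freixas i Montplet, An arithmetic Hilbert--Samuel theorem for singular hermitian line bundles and cusp forms, Compos. Math. 150 (2014).

\bibitem{Be} B.~Berndtsson, Curvature of vector bundles associated to holomorphic fibrations, Ann. of Math. 169 (2009).

\bibitem{BV} J.-M.~Bismut and \'E.~Vasserot, The asymptotics of the Ray--Singer analytic torsion associated with high powers of a positive line bundle, Comm. Math. Phys. 125 (1989).

\bibitem{BL} B.~Bollob\'as and I.~Leader, Sums in the grid, Discrete Math. 162 (1996).

\bibitem{BdFF} S.~Boucksom, T.~de Fernex and C.~Favre, The volume of an isolated singularity, Duke Math. J. 161 (2012).

\bibitem{CP} B.~Carl and A.~Pajor, Gelfand numbers of operators with values in a Hilbert space, Invent. Math. 94 (1988).

\bibitem{Ch1} H.~Chen, Positive degree and arithmetic bigness, arXiv:0803.2583.

\bibitem{Ch2} H.~Chen, Arithmetic Fujita approximation, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010).

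\bibitem{Ch3} H.~Chen, Differentiability of the arithmetic volume function, J. Lond. Math. Soc. 84 (2011).

\bibitem{Ch4} H.~Chen, Majorations explicites des fonctions de Hilbert--Samuel g\'eom\'etrique et arithm\'etique, Math. Z. 279 (2015).

\bibitem{ChX} X.~Chen, The space of K\"ahler metrics, J. Differential Geom. 56 (2000).

\bibitem{DF} N.-B.~Dang and C.~Favre, Intersection theory of nef $b$-divisor classes, Compos. Math. 158 (2022).

\bibitem{DMN} T.-C.~Dinh, X.~Ma and V.-A.~Nguy\^en, Equidistribution speed for Fekete points associated with an ample line bundle, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017).

\bibitem{GS1} H.~Gillet and C.~Soul\'e, On the number of lattice points in convex symmetric bodies and their duals, Israel J. Math. 74 (1991).

\bibitem{GS2} H.~Gillet and C.~Soul\'e, An arithmetic Riemann--Roch theorem, Invent. Math. 110 (1992).

\bibitem{Ko} K.~K\"ohler, Asymptotics of holomorphic torsion on orbifolds and an equivariant arithmetic Hilbert--Samuel theorem, arXiv:2609.02192.

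\bibitem{La} R.~Lazarsfeld, Positivity in algebraic geometry I, II, Springer, 2004.

\bibitem{LM} R.~Lazarsfeld and M.~Musta\c t\u a, Convex bodies associated to linear series, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem{Mo1} A.~Moriwaki, Continuity of volumes on arithmetic varieties, J. Algebraic Geom. 18 (2009).

\bibitem{Mo2} A.~Moriwaki, Continuous extension of arithmetic volumes, Int. Math. Res. Not. (2009). Numbering refers to the arXiv version of September 2008.

\bibitem{Wu} H.~Wu, Growth rate of balls of holomorphic sections on compact Riemann surfaces, arXiv:2604.12333.

\bibitem{Yu1} X.~Yuan, Big line bundles over arithmetic varieties, Invent. Math. 173 (2008).

\bibitem{Yu2} X.~Yuan, On volumes of arithmetic line bundles, Compos. Math. 145 (2009).

\bibitem{Yu3} X.~Yuan, Volumes of arithmetic Okounkov bodies, arXiv:1201.2221.

\bibitem{YZ1} X.~Yuan and T.~Zhang, Effective bound of linear series on arithmetic surfaces, Duke Math. J. 162 (2013).

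\bibitem{YZ2} X.~Yuan and T.~Zhang, Effective bounds of linear series on algebraic varieties and arithmetic varieties, arXiv:1401.5772.

\bibitem{Ze} S.~Zelditch, Szeg\H o kernels and a theorem of Tian, Int. Math. Res. Not. (1998).

\end{thebibliography}

\end{document}
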